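# Optimal tail estimates for the truncated variation under increment conditions and for fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the largest possible quantiles of the truncated variation of a process whose increments are controlled by an arbitrary Young function. This removes the growth assumptions from a theorem of Bednorz and Łochowski and puts it in optimal form. For fractional Brownian motion, the increment condition alone does not give the true tails. For every Hurst parameter $H$ we prove matching upper and lower estimates for deviations of every size, on both sides of the mean. We also show that the limiting fluctuations are Gaussian for $H\le 3/4$ and of Rosenblatt type for $H>3/4$.

*Keywords:* chaining; concentration; fractional Brownian motion; Rosenblatt distribution; truncated variation.

## 1. Introduction

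The truncated variation of a real function $f$ at the level $c>0$ is
$$\mathrm{TV}^c(f,[a,b])=\sup_n\ \sup_{a\le t_0<\dots<t_n\le b}\ \sum_{i=1}^n\big(|f(t_i)-f(t_{i-1})|-c\big)_+ .$$
For càdlàg $f$ it equals the least total variation of a function within uniform distance $c/2$ of $f$ (Łochowski [13]). We write $\mathrm{TV}^c(f,S)$ when $[a,b]=[0,S]$. The definition gives, for $a\le s\le b$,
$$0\le \mathrm{TV}^c(f,[a,b])-\mathrm{TV}^c(f,[a,s])-\mathrm{TV}^c(f,[s,b])\le c. \tag{1.1}$$

Bednorz and Łochowski [3] bounded $\mathrm{TV}^c(X,S)$ for processes satisfying
$$\mathbf E\,\varphi\Big(\frac{|X(t)-X(s)|}{|t-s|^q}\Big)\le1,\qquad s\ne t,\quad s,t\in[0,S], \tag{1.2}$$
where $0<q<1$. They assume that $\varphi(x^q)$ is eventually convex and that
$$\varphi^{-1}(xy)\le L\big(\varphi^{-1}(x)+\varphi^{-1}(y)\big), \tag{1.3}$$
which excludes all power functions. In [4] they reach some heavy-tailed processes under an additional condition on truncated increments. Our first result, Theorem 1, needs only (1.2), and it is optimal for each $\varphi$.

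The principal example in [3, 4] is the fractional Brownian motion $W=W_H$, with $\mathbf E|W(t)-W(s)|^2=|t-s|^{2H}$. Put
$$N=Sc^{-1/H},\qquad V=c^{-1}\mathrm{TV}^c(W,S).$$
By self-similarity, $V$ has the law of $\mathrm{TV}^1(W,N)$. Both papers bound $\mathbf P(V>KuN)$ by a multiple of $\exp(-u^{2H})$ for $u\ge1$. For $H=1/2$, the Markov property yields in [3] a Gaussian bound above a multiple of the mean, and Łochowski and Miłoś [14] prove a central limit theorem. Laws of large numbers for general $H$ are found in Picard [17] and Das et al. [10]. We know of no earlier sharp estimate of $V-\mathbf EV$ for $H\neq1/2$.

Theorem 2 gives the exact order of the $p$-th moments of both the positive and the negative part of $V-\mathbf EV$, uniformly in $p\ge2$ and $N\ge1$. In particular, for large $u$,
$$-\log\mathbf P(V>uN)\asymp\begin{cases}Nu^{1+2H},&H\le1/2,\\ N^{2-2H}u^2,&H\ge1/2,\end{cases}$$
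and $\operatorname{Var}V$ has order $N$, $N\log(eN)$ or $N^{4H-2}$ according as $H<3/4$, $H=3/4$ or $H>3/4$. Theorem 3 identifies the limit law.

The exponent $1+2H$ is familiar from rough differential equations; see Cass, Litterer and Lyons [8] and, for lower bounds, Boedihardjo, Geng and Wang [5]. Our Lemma 1 adapts the isoperimetric argument of [8]. The estimates around the mean need more. We view the truncated variation as the ground state energy of an Ising-type chain in a random field, and we bound its averaged Hessian from above and below. For the link between such ground states and the extrema of a path, see Collin, Giacomin and Hu [9].

Section 2 treats general processes, Section 3 the tails for fractional Brownian motion, and Section 4 the limit law.

**Remark 1.** In Sections 3 and 4, $K$ and $\kappa$ are positive constants which depend only on $H$ and may change from line to line. We write $x\asymp y$ for $\kappa y\le x\le Ky$. We do not determine the best constants.

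## 2. Chaining with an arbitrary Young function

Let $\varphi:[0,\infty)\to[0,\infty)$ be convex and not identically zero, with $\varphi(0)=0$. Then $\varphi(x)/x$ is nondecreasing, and $\varphi^{-1}$ is well defined and concave on $(0,\infty)$. Put
$$\Psi(M)=\sum_{n\ge0}2^{-nq}\varphi^{-1}(2^nM),\qquad M\ge1 .$$
Note that $\Psi(M)\le M\Psi(1)$.

**Theorem 1.** *Let $c,S>0$ and $M\ge1$.*

(i) *If $\Psi(1)<\infty$, every process satisfying (1.2) has a continuous modification, for which*
$$\mathbf P\Big(\mathrm{TV}^c(X,S)>c^{(q-1)/q}S\,[2\Psi(M)]^{1/q}\Big)\le \frac1M .$$
*If $c\ge2S^q\Psi(M)$, then even $\mathbf P(\mathrm{TV}^c(X,S)>0)\le1/M$.*

(ii) *There is $\kappa_q>0$ such that, whenever $c\le\kappa_qS^q\Psi(M)<\infty$, some continuous process satisfying (1.2) has*
$$\mathbf P\Big(\mathrm{TV}^c(X,S)\ge\kappa_q\,c^{(q-1)/q}S\,\Psi(M)^{1/q}\Big)\ge\frac1M .$$

(iii) *If $\Psi(1)=\infty$, some process satisfying (1.2) has $\mathrm{TV}^c(X,S)=\infty$ almost surely, for every modification.*

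**Remark 2.** Under (1.3), $\varphi^{-1}(2^n)$ grows polynomially in $n$, so $\Psi(y^2)\le K_{\varphi,q}\varphi^{-1}(y)$ for $y\ge1$. Part (i) with $M=y^2$ then gives
$$\mathrm{TV}^c(X,S)\le K'_{\varphi,q}\,c^{(q-1)/q}S\,[\varphi^{-1}(Z)]^{1/q},$$
where $\mathbf P(Z>y)\le y^{-2}$ for $y\ge1$. Thus $\mathbf EZ\le2$, and we recover Theorem 1 of [3] up to constants. A function convex only on $[C_\varphi,\infty)$ is handled by passing to $(\varphi-\varphi(C_\varphi))_+$.

For $\varphi(x)=x^r$ with $rq>1$, part (i) gives $\mathbf P(\mathrm{TV}^c(X,S)>K_{r,q}\,u\,c^{(q-1)/q}S)\le u^{-rq}$ for $u\ge1$. By part (ii), the exponent $rq$ cannot be improved.

The proof combines truncated chaining, as in [3], with the classical device of integrating over an arbitrary event (Ledoux and Talagrand [12], Chapter 11). The condition $\Psi(1)<\infty$ is the known criterion for sample boundedness on an interval (see Talagrand [19]), and our example is a variant of the usual randomly shifted peak.

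### 2.1. Proof of the upper bound

Let $\mathcal D_n$ be the partition of $[0,S]$ into $2^n$ equal intervals. Write $X(I)$ for the increment over $I$, and put $\xi_I=|X(I)|/|I|^q$. Let $A$ be an event with $\mathbf P(A)\ge1/M$, and let $\mathbf E_A$ be the conditional expectation given $A$. Then $\mathbf E_A\varphi(\xi_I)\le M$, so Jensen's inequality gives
$$\mathbf E_A\sum_{n\ge0}\max_{I\in\mathcal D_n}|X(I)|\le S^q\Psi(M). \tag{2.1}$$

For any $m\ge0$, an interval with dyadic endpoints is a non-overlapping union of members of $\mathcal D_m$ and at most two members of each $\mathcal D_n$, $n>m$. Hence (2.1) with $A=\Omega$ shows that $X$ is almost surely uniformly continuous on the dyadic points. Since (1.2) implies continuity in probability, a continuous modification exists.

Inequality (2.1) also shows that the oscillation of $X$ has $\mathbf E_A$-mean at most $2S^q\Psi(M)$. If $c\ge2S^q\Psi(M)$, the event that the oscillation exceeds $c$ therefore cannot serve as $A$. This event is $\{\mathrm{TV}^c(X,S)>0\}$, so (i) holds in this case.

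Otherwise, let $m\ge1$ be the least integer with $(2^{-m}S)^q\Psi(M)\le c/2$. Put
$$\theta_n=(2^{-n}S)^q\varphi^{-1}(2^{n-m}M),\quad n\ge m,\qquad\text{so that}\quad\sum_{n\ge m}\theta_n\le \frac c2 .$$
By continuity it suffices to consider partitions with dyadic points. Decompose each interval of such a partition as above. No dyadic interval is used twice, so
$$\mathrm{TV}^c(X,S)\le\sum_{I\in\mathcal D_m}|X(I)|+\sum_{n>m}\sum_{I\in\mathcal D_n}\big(|X(I)|-\theta_n\big)_+ .$$
Each term of the first sum has $\mathbf E_A$-mean at most $\theta_m$. Since $(x-a)_+\le a\varphi(x)/\varphi(a)$ whenever $\varphi(a)>0$, each term of generation $n>m$ has $\mathbf E_A$-mean at most $2^{m-n}\theta_n$. By the minimality of $m$,
$$\mathbf E_A\mathrm{TV}^c(X,S)\le2^m\sum_{n\ge m}\theta_n\le2^{m-1}c<cS\,[2\Psi(M)/c]^{1/q}.$$
So the event in (i) cannot serve as $A$. ∎

### 2.2. Proof of optimality

For $\tau>0$ put
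$$\Lambda_n(x)=\big(1-2^{n+1}\operatorname{dist}(x/\tau,\mathbb Z)\big)_+,\qquad f=\sum_{n\ge0}(2^{-n}\tau)^q\varphi^{-1}(2^nM)\Lambda_n .$$
Let $U$ be uniform on $[0,\tau]$ and independent of an event $A$ of probability $1/M$. Define $X(t)=\theta1_Af(t+U)$.

Fix $t$ and $h>0$. Let $E_n$ be the event that $\Lambda_n$ is nonzero at $t+U$ or at $t+h+U$, so $\mathbf P(E_n)\le2^{1-n}$. With $y_n=2^{-n}\tau/h$ and $w_n=y_n^q\min(1,2/y_n)$, we have
$$\frac{|X(t+h)-X(t)|}{h^q}\le\sum_n\theta w_n\,\varphi^{-1}(2^nM)1_{A\cap E_n},\qquad\sum_nw_n\le K_q .$$
Take $\theta=1/(2K_q)$. By convexity, the expectation in (1.2) is at most $2\theta\sum_n w_n\le1$.

Suppose $\Psi(M)<\infty$. Then $f$ is continuous, $f(0)=\tau^q\Psi(M)$ and $f(\tau/2)=0$. Choose $\tau$ with $\theta\tau^q\Psi(M)=2c$. If $c\le\theta S^q\Psi(M)/2$, then $\tau\le S$. On $A$, each full period contributes at least $c$, so $\mathrm{TV}^c(X,S)\ge cS/(2\tau)$. This proves (ii).

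If $\Psi(1)=\infty$, take $M=1$ and $\tau=S$. Then $f$ is finite off $\tau\mathbb Z$ and tends to infinity near $\tau\mathbb Z$. Thus $X$ is almost surely unbounded on the rationals of $[0,S]$, which proves (iii). ∎

## 3. Application to fractional Brownian motion

For $L\ge1$ put
$$\rho(L)=\begin{cases}1,&H<3/4,\\ \log(eL),&H=3/4,\\ L^{4H-3},&H>3/4.\end{cases}$$
Let $\gamma=\min(2,1+2H)$, $\bar p=\min(p,N)$ and
$$b(p)=\begin{cases}(pN^{2H})^{1/(1+2H)},&H\le1/2,\\ \min\big(pN^{2H-1},\sqrt p\,N^H\big),&H>1/2.\end{cases}$$
Finally, define
$$m_+(p)=\sqrt{pN\rho(N)}+b(p),\qquad m_-(p)=\sqrt{\bar pN\rho(N/\bar p)} .$$

**Theorem 2.** *For every $H\in(0,1)$, $N\ge1$ and $p\ge2$,*
$$\|(V-\mathbf EV)_+\|_p\asymp m_+(p),\qquad\|(\mathbf EV-V)_+\|_p\asymp m_-(p).$$

The corresponding rates for the tails are
$$I_+(t)=\begin{cases}\min\Big(\dfrac{t^2}N,\dfrac{t^{1+2H}}{N^{2H}}\Big),&H\le1/2,\\[3mm] \min\Big(\dfrac{t^2}{N\rho(N)},\max\Big(\dfrac t{N^{2H-1}},\dfrac{t^2}{N^{2H}}\Big)\Big),&H>1/2,\end{cases}$$
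$$I_-(t)=\begin{cases}t^2/N,&H<3/4,\\ t^2/\big(N\log(e+N/t)\big),&H=3/4,\\ N(t/N)^{1/(2-2H)},&H>3/4.\end{cases}$$

**Corollary 1.** *Let $N\ge1$. For all $t>0$ in the case of the sign $+$, and all $0<t\le\mathbf EV$ in the case of the sign $-$,*
$$\kappa\, e^{-KI_\pm(t)}\le\mathbf P\big(\pm(V-\mathbf EV)\ge t\big)\le Ke^{-\kappa I_\pm(t)} .$$

*Proof.* Since $m_\pm(2p)\le2m_\pm(p)$, the Markov and Paley–Zygmund inequalities give, for $p\ge2$,
$$\mathbf P\big(\pm(V-\mathbf EV)\ge Km_\pm(p)\big)\le e^{-p},\qquad\mathbf P\big(\pm(V-\mathbf EV)\ge\kappa m_\pm(p)\big)\ge e^{-Kp}.$$
For fixed $\lambda>0$ we have $I_\pm(\lambda m_\pm(p))\asymp p$, with $p\le N$ in the minus case. Solve $Km_\pm(p)=t$ and $\kappa m_\pm(p)=t$. When a solution is below $2$, the upper bound is trivial and the lower bound follows from $p=2$.

This leaves the minus case with $\kappa N\le t\le\mathbf EV$. Here $I_-(t)\asymp N$, because $\mathbf EV\le KN$ by Theorem 1. The upper bound follows by monotonicity. The lower bound follows from $\mathbf P(V=0)\ge e^{-KN}$, a consequence of the small ball estimate $\mathbf P(\sup_{[0,1]}|W|\le\varepsilon)\ge\exp(-K\varepsilon^{-1/H})$, $0<\varepsilon\le1$, of Monrad and Rootzén [15]. ∎

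The proof of Theorem 2 has four steps. We first treat very large deviations, which also settles the case $N\le1$. We then pass to a finite-dimensional model, bound its Hessian on both sides, and deduce the moment estimates.

We use the following standard Gaussian inequalities (see Bogachev [6] and Pisier [18]).

- *Borell:* if $\mathbf P(W\in A)\ge1/2$ and $\mathcal K$ is the Cameron–Martin unit ball, then $\mathbf P(W\notin A+\varrho\mathcal K)\le e^{-\varrho^2/2}$.
- *Anderson:* translating a symmetric convex set does not increase its centered Gaussian measure.
- *Poincaré and Maurey–Pisier:* for a standard Gaussian vector $g$, a locally Lipschitz $f$ and $p\ge2$, we have $\operatorname{Var}f(g)\le\mathbf E|\nabla f(g)|^2$ and
$$\|f(g)-\mathbf Ef(g)\|_p\le K\sqrt p\,\big\||\nabla f(g)|\big\|_p. \tag{3.1}$$

For a compactly supported step function $h$ we write
$$\|h\|_H^2=\operatorname{Var}\int h\,dW=C_H\int|\hat h(\omega)|^2|\omega|^{1-2H}\,d\omega .$$
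For $H>1/2$ this also equals $H(2H-1)\iint h(s)h(t)|t-s|^{2H-2}\,ds\,dt$.

### 3.1. Very large deviations

A *configuration* is a step function $h:[0,N]\to\{-1,0,1\}$. Its *runs* are the maximal intervals on which it is constant and nonzero. Their number $r(h)$ is half the total variation of $h$ extended by zero. For continuous $f$,
$$\mathrm{TV}^c(f,N)=\sup_h\Big(\int h\,df-c\,r(h)\Big).$$
With $\beta=(1/2-H)_+$, every configuration satisfies
$$\|h\|_H\le\sqrt2\,r(h)^\beta N^H. \tag{3.2}$$
For $H\ge1/2$ this holds because increments are nonnegatively correlated. For $H<1/2$, disjoint increments are negatively correlated. Separating the two signs gives $\|h\|_H^2\le2\sum_I|I|^{2H}$, summed over the runs, and Hölder's inequality applies.

**Lemma 1.** *Let $N>0$. There is $t_0\le KN$, with $t_0=0$ if $N\le\kappa$, such that for all $t\ge0$,*
$$\mathbf P(V>t_0+t)\le\exp\Big(-\frac{(1+t)^\gamma}{16N^{2H}}\Big),\qquad\mathbf P(V>t)\ge\kappa\exp\Big(-K\frac{(1+t)^\gamma}{N^{2H}}\Big).$$

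*Proof.* Let $t_0$ be the least median of $\mathrm{TV}^{1/2}(W,N)$. Theorem 1 gives the stated properties of $t_0$. Put $\varrho=(1+t)^{1-\beta}N^{-H}/\sqrt8$. For $k\in\varrho\mathcal K$ and $r=r(h)\ge1$, inequality (3.2) gives
$$\int h\,dk\le\tfrac12(1+t)^{1-\beta}r^\beta\le\tfrac12(t+r).$$
Hence $\mathrm{TV}^{1/2}(k,N)\le t$. Since $\mathrm{TV}^1(f+k,N)\le\mathrm{TV}^{1/2}(f,N)+\mathrm{TV}^{1/2}(k,N)$ and $2-2\beta=\gamma$, Borell's inequality proves the first bound.

For the second, divide $[0,N]$ into $r$ equal intervals $I_j$. Averaging over signs shows that some sum $\sum_j\pm W(I_j)$ has variance at least $r^{1-2H}N^{2H}$. This sum is at most $\mathrm{TV}^1(W,N)+r$. Take $r=\lceil1+t\rceil$ if $H\le1/2$, and $r=1$ otherwise. ∎

Thus for $N\le1$ the tail $\mathbf P(V>t)$ has rate $(1+t)^\gamma N^{-2H}$ for all $t\ge0$. For every $N$ we obtain
$$\|V\|_p\le K\big(N+(pN^{2H})^{1/\gamma}\big). \tag{3.3}$$

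### 3.2. The finite-dimensional model

By scaling, it suffices to prove Theorem 2 for $\mathrm{TV}^c(W,N)$, where $N$ is a power of $2$ and $c\in[1,2]$.

Divide $[0,N]$ into cells of length $\delta=2^{-m}$, $m\ge1$. Let $\mathcal E\subset L^2[0,N]$ be the space of functions constant on cells. For $x\in\mathcal E$ define
$$F(x)=\max_h\big(\langle h,x\rangle-c\,r(h)\big),$$
where $h$ ranges over the configurations in $\mathcal E$. Define $F_J$ in the same way on a grid interval $J$. These functions satisfy the analogue of (1.1).

Let $\dot W\in\mathcal E$ be the derivative of the piecewise linear interpolation of $W$. Its covariance operator $\Gamma$ is given by $\langle h,\Gamma h\rangle=\|h\|_H^2$ and is nondegenerate. As $\delta\downarrow0$, $F(\dot W)$ increases to $\mathrm{TV}^c(W,N)$ almost surely and in every $L^p$. So it suffices to estimate $F(\dot W)$ uniformly in $\delta$.

The function $F$ is even and convex. For almost every $x$ the maximizer $h(x)$ is unique and equals $\nabla F(x)$.

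**Lemma 2.** (a) *$F(x\vee y)+F(x\wedge y)\ge F(x)+F(y)$. In particular, any smoothing of $F$ by convolution has a Hessian with nonnegative entries in the basis of cell indicators.*

(b) *Let $I$ be a grid interval which is minimal under inclusion among those with $|\int_Ix|>c$. Changing a configuration to $\operatorname{sign}\int_Ix$ on $I$ does not decrease $\langle h,x\rangle-c\,r(h)$.*

*Proof.* (a) This is the lattice argument of Topkis [21]. For configurations $h,h'$, one checks cell by cell and jump by jump that
$$\langle h\vee h',x\vee y\rangle+\langle h\wedge h',x\wedge y\rangle\ge\langle h,x\rangle+\langle h',y\rangle,$$
$$r(h\vee h')+r(h\wedge h')\le r(h)+r(h').$$
Apply this to maximizers for $x$ and $y$. The inequality gives the off-diagonal Hessian entries, and convexity gives the diagonal ones.

(b) Assume $\int_Ix>c$. Proper grid subintervals of $I$ have integral in $[-c,c]$, so all initial and final segments of $I$ have positive integral.

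First replace $-1$ by $0$ on $I$. If a negative run contains $I$, we gain more than $c$ and create at most one run. Otherwise, negative runs inside $I$ had nonpositive value and disappear, while those overlapping an end of $I$ lose a segment of positive integral.

Next replace $0$ by $1$ on $I$. If $h$ vanishes on all of $I$, we gain more than $c$ and create at most one run. Otherwise, filling a gap at an end of $I$ adds a positive integral and no run. Filling an inner gap loses at most $c$ and merges two runs. ∎

Part (b) has the following *splitting property* as a consequence. If $|\int_Bx|>c$ for a grid interval $B$, the maximization splits into separate problems to the left and to the right of a subinterval $I\subset B$, chosen using only $x|_B$. Hence a unique maximizer on one side of $B$ does not depend on $x$ on the other side. Also, for $[s,t]\supset B$, the value $F_{[s,t]}(x)$ is a term not depending on $t$ plus a term not depending on $s$.

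We now extract independent variables from $\dot W$.

- For $H>1/2$, let $\mathcal B$ consist of the dyadic subintervals of $[0,N]$ of lengths $1,2,4,\dots,N$, and put $\psi_B=|B|^{H-1}1_B$.
- For $H\le1/2$, let $\mathcal B$ consist of the $N$ unit intervals, and let $\psi_B$ be $1$ on the left half of $B$, $-1$ on the right half, and $0$ elsewhere.

**Lemma 3.** *There is $\theta=\theta(H)>0$ such that, in law,*
$$\dot W=Z+\theta\sum_{B\in\mathcal B}\xi_B\psi_B ,$$
*where the $\xi_B$ are independent standard Gaussian variables and $Z$ is an independent nondegenerate centered Gaussian vector.*

*Proof.* It suffices to show that $\sum_B\langle h,\psi_B\rangle^2\le K\|h\|_H^2$. For a weight $w$, periodization, Parseval's identity and the Cauchy–Schwarz inequality give
$$\sum_{k\in\mathbb Z}\langle h,\psi(\cdot-k)\rangle^2\le\Big(\operatorname*{ess\,sup}_\omega\sum_{j\in\mathbb Z}\frac{|\hat\psi(\omega+2\pi j)|^2}{w(\omega+2\pi j)}\Big)\int|\hat h|^2w .$$
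For $H\le1/2$, take $\psi=\psi_{[0,1]}$ and $w=|\omega|^{1-2H}$. The supremum is finite because $|\hat\psi(\omega)|\le K\min(|\omega|,|\omega|^{-1})$.

For $H>1/2$, take $\psi=1_{[0,1]}$ and $w=(1+|\omega|)^{-H}$. After rescaling,
$$\sum_{|B|=\ell}\langle h,\psi_B\rangle^2\le K\int|\hat h(\omega)|^2\,\ell^{2H-1}(1+\ell|\omega|)^{-H}\,d\omega .$$
Since $0<2H-1<H$, the weights sum over dyadic $\ell$ to at most $K|\omega|^{1-2H}$. ∎

### 3.3. Bounds on the Hessian

**Lemma 4.** *Let $H>1/2$ and $Y=\theta\sum_{|B|=1}\xi_B1_B$. The gradient of the convex function $G(z)=\mathbf EF(z+Y)$ is $K$-Lipschitz on $\mathcal E$.*

*Proof.* For almost every $z$ we have $\nabla G(z)=\mathbf Eh(z+Y)$. Adding the constant function $\mu$ to $z$ amounts to adding $\mu/\theta$ to each $\xi_B$, $|B|=1$. So the distributional derivative of $\nabla G$ in the direction of the constant function $1$ is
$$\theta^{-1}\sum_{|B|=1}\mathbf E\big[\xi_B\,h(z+Y)\big]. \tag{3.4}$$

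Fix a cell $i$ and a unit interval $B$, and suppose that $d$ unit intervals lie strictly between them. Call such an interval $B'$ *good* if $|\int_{B'}(z+Y)|>c$. These $d$ events are independent of one another and of $\xi_B$. By Anderson's inequality, each has probability at least $\kappa=\mathbf P(\theta|\xi_B|>2)$, whatever $z$ is.

If some $B'$ is good, the splitting property shows that the value $h_i(z+Y)$ on the cell $i$ does not depend on $\xi_B$. Therefore
$$\big|\mathbf E[\xi_Bh_i(z+Y)]\big|\le(1-\kappa)^d,$$
and (3.4) is bounded by $K$ on every cell.

Now mollify $G$. Its Hessian is symmetric and has nonnegative entries by Lemma 2(a). We have just shown that its row sums are at most $K$. By Schur's test its operator norm is at most $K$. Removing the mollification proves the lemma. ∎

**Lemma 5.** *Let $H\in(0,1)$, $B\in\mathcal B$ with $|B|=1$, and $\sigma\in[\theta/2,2\theta]$. Let $X'$ be a centered Gaussian vector with covariance at most $2\Gamma$, independent of a standard Gaussian variable $\xi$. Then*
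$$u(a)=\mathbf EF\big(X'+(a+\sigma\xi)\psi_B\big)$$
*satisfies $u''\ge\kappa$ on $[-1,1]$ and $u(a)-u(0)\ge\kappa\min(a^2,|a|)$ for all $a$.*

*Proof.* The function $f(a)=\mathbf EF(X'+a\psi_B)$ is even and convex. Applying (1.1) at both ends of $B$ gives
$$f(a)-f(0)\ge\mathbf EF_B(X'+a\psi_B)-\mathbf EF_B(X')-2c .$$
Testing with $\pm\psi_B$ shows that the first term is at least $|a|-2c$. By Jensen's inequality and Theorem 1, $\mathbf EF_B(X')\le\mathbf EF_B(\sqrt2\,\dot W)\le K$.

So $f(a)-f(0)\ge|a|-K_0$ for some $K_0=K_0(H)$. The measure $f''$ therefore gives mass at least $1$ to $[-2K_0,2K_0]$. Since $u''$ is the convolution of $f''$ with the density of $\sigma\xi$, the first claim follows. The second follows because $u$ is even and convex. ∎

### 3.4. Proof of Theorem 2

We abbreviate $F(\dot W)$ to $F$.

*Upper bounds.* For $p\ge N$, the bound on the lower deviations follows from $(\mathbf EF-F)_+\le\mathbf EF\le KN$. By (3.1) and (3.2), for all $p\ge2$,
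$$\|F-\mathbf EF\|_p\le K\sqrt p\,N^H\,\|r(h(\dot W))\|_p^\beta. \tag{3.5}$$

Let $H\le1/2$. The maximizer satisfies $\langle h,\dot W\rangle\ge r(h)$, so $r(h)\le2\,\mathrm{TV}^{1/2}(W,N)$. By scaling and (3.3), the right side of (3.5) is at most
$$K\sqrt p\,N^H\big(N+b(p)\big)^{1/2-H}\le Km_+(p).$$
Since $m_+(p)\asymp m_-(p)$ for $p\le N$, both upper bounds follow.

Let $H>1/2$, and let $Y$ be as in Lemma 4. The vector $\dot W-Y$ is independent of $Y$, and its covariance is at most $\Gamma$. Expand it as $\sum_k\sqrt{\lambda_k}\,g_ke_k$, with orthonormal $e_k$, independent standard Gaussian $g_k$, and $\lambda_1\ge\lambda_2\ge\cdots$. We claim that
$$\lambda_k\le K(N/k)^{2H-1}. \tag{3.6}$$
For $k=1$ this is Schur's test for the kernel $|t-s|^{2H-2}$. For $k\ge2$, suppose $h$ has zero integral on each of the $k-1$ consecutive intervals of length $\ell=N/(k-1)$. Its primitive vanishes outside $[0,N]$ and has $L^2$ norm at most $\ell\|h\|_{L^2}$. The inequality $|\omega|^{1-2H}\le\ell^{2H-1}(1+|\ell\omega|^{-2})$ then gives $\|h\|_H^2\le K\ell^{2H-1}\|h\|_{L^2}^2$. The min–max principle yields (3.6).

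For an integer $0\le j\le N$ put $X_j=Y+\sum_{k>j}\sqrt{\lambda_k}\,g_ke_k$, so that $X_0=\dot W$. Let $g=(g_k)_{j<k\le N}$ and $f(g)=\mathbf E[F(X_j)\mid g]$. The covariance of $X_N$ is at most $K\cdot\mathrm{Id}$, and $\|\nabla F\|_{L^2}^2\le N$. Applying (3.1) conditionally on $g$, we get
$$\|F(X_j)-f(g)\|_p\le K\sqrt{pN}.$$

By Lemma 4, $\nabla f$ is Lipschitz, and the Hessian of $f$ lies almost everywhere between $0$ and $K\operatorname{diag}(\lambda_k)_{j<k\le N}$. In particular, $|\nabla f|$ is $K\lambda_{j+1}$-Lipschitz. Since $f$ is even, $\mathbf E\nabla f(g)=0$, and the Poincaré inequality gives
$$\mathbf E|\nabla f(g)|^2\le K\sum_{j<k\le N}\lambda_k^2\le KN\rho\big(N/(j\vee1)\big).$$
We apply (3.1) first to $|\nabla f|$ and then to $f$, as in the second-order concentration argument of Adamczak and Wolff [1]. This gives
$$\|F(X_j)-\mathbf EF(X_j)\|_p\le K\sqrt{pN\rho\big(N/(j\vee1)\big)}+Kp\lambda_{j+1}. \tag{3.7}$$
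Taking the minimum of (3.7) for $j=0$ and of (3.5), where now $\beta=0$, we obtain $\|F-\mathbf EF\|_p\le Km_+(p)$.

For the lower deviations, let $p\le N$ and $j=\lfloor p\rfloor$. Note that $p(N/p)^{2H-1}\le m_-(p)$. So the right side of (3.7) is at most $Km_-(p)$, and by Lemma 4 and (3.6),
$$\mathbf EF(X_0)-\mathbf EF(X_j)\le K\sum_{k\le j}\lambda_k\le Km_-(p).$$
The sets $\{x:F(x)\le s\}$ are symmetric and convex. By Anderson's inequality, $F(X_0)$ is stochastically larger than $F(X_j)$. Hence
$$\|(\mathbf EF-F)_+\|_p\le\|(\mathbf EF(X_0)-F(X_j))_+\|_p\le Km_-(p).$$

*Lower bounds.* Let $\mathbf Q$ have a density $D$ with $\mathbf ED^2\le e^{Kp}$. By interpolation, $\|D\|_{p/(p-1)}\le\|D\|_2^{2/p}\le e^K$. Hölder's inequality gives
$$\big\|\big(\pm(F-\mathbf EF)\big)_+\big\|_p\ge\pm\,\kappa\,(\mathbf E_{\mathbf Q}F-\mathbf EF). \tag{3.8}$$

Put $L=N/\bar p$. For $B\in\mathcal B$ let
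$$\varepsilon_B=\tfrac12\big(L\rho(L)\big)^{-1/2}|B|^{2H-1}\,1_{\{|B|\le L\}} .$$
Then $\varepsilon_B\le1/2$. The sum of $\ell^{4H-3}$ over the lengths $\ell\le L$ occurring in $\mathcal B$ has order $\rho(L)$. Consequently
$$\sum_B\varepsilon_B^2\le K\bar p,\qquad\sum_B\varepsilon_B|B|^{2H-1}\asymp N\sqrt{\rho(L)/L}=m_-(p).$$
For $s\in[0,1]$, let $\mathbf Q_s$ change the variance of each $\xi_B$ in Lemma 3 to $1\pm s\varepsilon_B$. The density of $\mathbf Q_1$ satisfies $\mathbf ED^2=\prod_B(1-\varepsilon_B^2)^{-1/2}\le e^{Kp}$.

Let $A_s$ be the Hessian at $0$ of the smooth function $x\mapsto\mathbf E_{\mathbf Q_s}F(\dot W+x)$. The heat equation gives
$$\frac d{ds}\mathbf E_{\mathbf Q_s}F=\pm\frac{\theta^2}2\sum_B\varepsilon_B\langle\psi_B,A_s\psi_B\rangle .$$
For $|B|=1$, Lemma 5 gives $\langle\psi_B,A_s\psi_B\rangle\ge\kappa$. Longer intervals occur only for $H>1/2$. For these, the nonnegativity of the entries of $A_s$ gives
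$$\langle\psi_B,A_s\psi_B\rangle\ge|B|^{2H-2}\sum_{B'\subset B,\ |B'|=1}\langle1_{B'},A_s1_{B'}\rangle\ge\kappa|B|^{2H-1}.$$
Integrating in $s$ and using (3.8), we find that both one-sided norms are at least $\kappa m_-(p)$.

Next, $m_+(p)\le K(m_-(p)+b(p))$. For $H\le1/2$, consider $p\le N$ and $p\ge N$ separately. For $H>1/2$, use $\rho(N)\le KN^{2H-1}$ and, when $p\le N$, $\rho(N)\le\rho(N/p)+pN^{4H-3}$. It remains to bound the norm of the upper deviations from below by $\kappa b(p)$.

Let $H\le1/2$. If $p\le N$, then $b(p)\le m_-(p)$. If $p\ge N$, then $b(p)\ge N$, and we can choose $t=Kb(p)\ge2\mathbf EV$. Lemma 1 gives, directly for $V$,
$$\|(V-\mathbf EV)_+\|_p\ge\tfrac t2\,\mathbf P(V>t)^{1/p}\ge\kappa b(p).$$

Let $H>1/2$, and let $\mathbf Q$ shift $\xi_{[0,N]}$ by $\sqrt p$. Then $\mathbf ED^2=e^p$, and $\dot W$ is shifted by the constant $\mu=\theta\sqrt p\,N^{H-1}$. By Lemmas 2(a) and 5,
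$$\mathbf E_{\mathbf Q}F-\mathbf EF\ge\sum_{|B|=1}\mathbf E\big[F(\dot W+\mu1_B)-F(\dot W)\big]\ge\kappa N\min(\mu^2,\mu)\ge\kappa b(p).$$
Inequality (3.8) completes the proof. ∎

## 4. The limit distribution

Put $\eta_k=W(k)-W(k-1)$. The sums $(N\rho(N))^{-1/2}\sum_{k\le N}(\eta_k^2-1)$ converge in law to a positive multiple of a centered variable $\Lambda_H$ with unit variance. It is Gaussian for $H\le3/4$ (Breuer and Major [7]) and has the Rosenblatt law for $H>3/4$ (Taqqu [20]).

**Theorem 3.** *For every $H\in(0,1)$ there are $\mu_H,s_H>0$ such that, as $N=Sc^{-1/H}\to\infty$, we have $\mathbf EV=\mu_HN+O(1)$ and*
$$\frac{V-\mu_HN}{\sqrt{N\rho(N)}}\longrightarrow s_H\Lambda_H$$
*in law and with all moments.*

For $H=1/2$, the result of [14] gives $\mu_H=1$ and $s_H^2=1/3$. In the proof, $W$ is indexed by $\mathbb R$, and $\Phi_k$ denotes a functional $\Phi$ of the increments shifted in time by $k$.

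**Lemma 6.** *Let $\Phi\in L^2$ be an even functional of the increments of $W$ on an interval of length $R\ge1$. Then*
$$\operatorname{Var}\sum_{k=1}^N\Phi_k\le KR\,N\rho(N)\,\|\Phi\|_2^2 .$$

*Proof.* We first recall a correlation bound, known in sharper form from Norros and Saksman [16]. Let $h$ be a step function on $[0,1]$ and $\phi\in C^1[0,1]$. Extending $\phi$ to a function supported in $[-1,2]$ and applying the Cauchy–Schwarz inequality to the Fourier transforms gives $|\int h\phi|\le K\|h\|_H\|\phi\|_{C^1}$.

If $h'$ is supported in $[d,d+1]$ with $d\ge2$, the covariance of $\int h\,dW$ and $\int h'\,dW$ is $H(2H-1)\iint h(s)h'(t)(t-s)^{2H-2}\,ds\,dt$. Using the previous inequality in each variable bounds it by $Kd^{2H-2}\|h\|_H\|h'\|_H$.

By scaling, the Gaussian spaces of two windows of length $R$, shifted by $d\ge2R$, have correlation at most $\varrho=\min(1,K(R/d)^{2-2H})$. Their $n$-th chaoses have correlation at most $\varrho^n$, and chaoses of different orders are orthogonal (Janson [11], Chapter 10). An even functional has no component in the first chaos. Therefore
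$$|\operatorname{Cov}(\Phi_0,\Phi_d)|\le K\min\big(1,(R/d)^{4-4H}\big)\|\Phi\|_2^2 ,$$
and it remains to sum over $d$. ∎

*Proof of Theorem 3.* Take $c=1$. By (1.1) we may assume that $N$ is an integer. For integers $R\ge1$ define the even functionals
$$D_k^R=\mathrm{TV}^1(W,[k-R,k])-\mathrm{TV}^1(W,[k-R,k-1]).$$
Then $V=\sum_{k=1}^ND_k^k$, and $|D_k^{R+1}-D_k^R|\le1$ by (1.1).

Suppose the increment of $W$ over the left half of some unit interval in $[k-R,k-1]$ exceeds $1$ in modulus. The splitting property, followed by $\delta\downarrow0$, then gives $D_k^{R+1}=D_k^R$. By Lemma 3, these half-increments are conditionally independent Gaussian variables of variance $\theta^2/4$, given everything except the $\xi_B$ with $|B|=1$. Hence
$$\|D_k^{R+1}-D_k^R\|_2\le Ke^{-\kappa R}.$$
It follows that $D_k=\lim_RD_k^R$ is a stationary sequence and $\|V-\sum_{k\le N}D_k\|_2\le K$. Put $\mu_H=\mathbf ED_0$. It is positive because Theorem 2 with $p=N\vee2$ gives $\mathbf EV\ge\kappa N$.

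Let $\mathcal P$ be the linear span of the variables $\mathrm{He}_n(\int h\,dW)$, where $\mathrm{He}_n$ is the Hermite polynomial, $n\ge2$ is even, and $h$ is a step function with $\|h\|_H=1$. Those with $h$ supported in a given window span a dense subspace of the centered even functionals of that window. Apply Lemma 6 to the differences $D^{R+1}-D^R$ for large $R$, and then to the error in approximating one $D^R$. For each $\varepsilon>0$ we obtain $P\in\mathcal P$ with
$$\limsup_{N\to\infty}\ (N\rho(N))^{-1/2}\Big\|V-\mu_HN-\sum_{k\le N}P_k\Big\|_2\le\varepsilon. \tag{4.1}$$

We claim that $(N\rho(N))^{-1/2}\sum_{k\le N}P_k$ converges in law to $s(P)\Lambda_H$ for some real $s(P)$.

For $H<3/4$, this is Theorem 4 of Arcones [2]. It gives the central limit theorem for square-integrable functions of Hermite rank at least two of a stationary Gaussian vector sequence with square-summable covariances. Here the covariances are $O(d^{2H-2})$.

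For $H\ge3/4$, the terms with $n\ge4$ have variance at most a constant times $N\sum_{d\le N}d^{8H-8}=o(N\rho(N))$. For a term with $n=2$, write
$$\int h(t-k)\,dW(t)=a\eta_k+\zeta_k,\qquad a=\int h .$$
The integrand of $\zeta_k$ has zero integral, so all covariances at lag $d$ involving $\zeta$ are $O(d^{2H-3})$. By Wick's formula, $\sum_{k\le N}\big((a\eta_k+\zeta_k)^2-a^2\eta_k^2\big)$ has variance $O(N)=o(N\rho(N))$. The claim now follows from the limit theorem for $\sum(\eta_k^2-1)$.

By (4.1) and Theorem 2, the numbers $s(P)$ remain bounded as $\varepsilon\to0$. Let $s_H$ be a limit point. Then (4.1) proves convergence in law to $s_H\Lambda_H$. Theorem 2 gives convergence of all moments and $s_H\neq0$.

For $H\le3/4$ we may take $s_H>0$ by symmetry. For $H>3/4$, Theorem 2 gives $\|(s_H\Lambda_H)_+\|_p\ge\kappa p$. On the other hand, $\Lambda_H$ is a limit of centered nonnegative Gaussian quadratic forms with bounded variances. Each such form $Q$ satisfies $\mathbf Ee^{-yQ}\le e^{y^2\operatorname{Var}Q/2}$ for $y\ge0$. Hence $\|(-\Lambda_H)_+\|_p\le K\sqrt p$, which forces $s_H>0$. ∎
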